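# Eternal Vertex Cover: a tight unconditional lower bound for vertex integrity, and EXPTIME-completeness at bounded treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misra, Ordyniak, Paesani and Rychlicki showed that Eternal Vertex Cover is in XP parameterized by vertex integrity $k$, and fixed-parameter tractable under an extra "self-sufficiency" hypothesis. They asked whether this hypothesis can be removed. We prove, with no complexity assumption, that it cannot: the optimal running time is $n^{2^{\Theta(k^2)}}$. We also prove that the problem is EXPTIME-complete, even on graphs of bounded treedepth. On the positive side, we reduce the gap between their upper and lower bounds from exponential to polynomial. Additive error $k^4$ is achievable in FPT time, while additive error $o(k)$ is not.

## 1. Introduction

In the eternal vertex cover game [7], a defender places guards on distinct vertices of an $n$-vertex graph $G$. In each round the attacker chooses an edge whose ends are not both occupied. Each guard then stays or moves to a neighbour. Some guard must cross the attacked edge, and no two guards may end on the same vertex. The least number of guards with which the defender can play forever is $\mathrm{evc}(G)$. The problem EVC asks whether $\mathrm{evc}(G)$ is at most a given integer. This is the model of [8].

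The *vertex integrity* $\mathrm{vi}(G)$ is the minimum of $\ell+p$ such that deleting some $\ell$ vertices leaves components with at most $p$ vertices each.

### Previous results

Fomin, Gaspers, Golovach, Kratsch and Saurabh [5] showed that EVC is NP-hard, solvable in time $2^{O(n)}$, and FPT in the number of guards. The strongest results for structural parameters are due to Misra, Ordyniak, Paesani and Rychlicki [8]:

* EVC is FPT parameterized by cluster vertex deletion number.
* EVC is in XP parameterized by $k=\mathrm{vi}(G)$. The exponent is governed by the number of pairs (component type, component state). An optimal deletion set, computable in FPT time [4], therefore gives running time $n^{2^{O(k^2)}}$.
* EVC is FPT parameterized by $\ell+p$ if all components are *self-sufficient*.
* There are upper and lower bounds on $\mathrm{evc}(G)$, computed componentwise, that differ by at most $\ell(1+p(2^p+1))$.

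Their main open question is whether EVC is FPT parameterized by vertex integrity. They also ask about treedepth and treewidth (see also [2]), and note that the exact classical complexity of EVC is open.

### New results

**Theorem 1.** There is an $\varepsilon>0$ such that, for every sufficiently large fixed $k$, no deterministic algorithm solves EVC on graphs of vertex integrity at most $k$ in time $O\big(n^{2^{\varepsilon k^2}}\big)$.

Thus EVC is not FPT parameterized by vertex integrity. Together with the algorithm of [8], this determines the optimal exponent as $2^{\Theta(k^2)}$.

**Theorem 2.** There is a constant $t$ such that EVC is EXPTIME-complete on graphs of treedepth at most $t$. It is also EXPTIME-complete on general graphs.

Since $\mathrm P\ne\mathrm{EXPTIME}$, EVC is not in XP for treedepth, pathwidth, treewidth or clique-width. The introduction of [8] attributes membership in PSPACE to [5]. We do not use that statement. For the game defined above, it would imply $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

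**Theorem 3.**

(a) Let $D$ be a given set of $\ell$ vertices such that every component of $G-D$ has at most $p$ vertices. In time $2^{O(p)}n^{O(1)}$ one can compute an integer $H$ with
$$n-H-\ell\ \le\ \mathrm{evc}(G)\ \le\ n-H+\ell p(p^2+2).$$
Hence $\mathrm{evc}(G)$ can be approximated within additive error $k^4$ in time FPT in $k=\mathrm{vi}(G)$.

(b) No algorithm running in time FPT in $k$ achieves additive error $o(k)$.

Unconditional lower bounds for games via the time hierarchy theorem [6] go back at least to [1]. Virgile [9] proved EXPTIME-completeness for variants of eternal domination in which one guard moves per round. In EVC, all guards move at once, every move can be reversed, and the defender chooses the starting position. Sections 3, 4 and 6 deal with these three obstacles in turn. Section 7 proves Theorem 3.

## 2. Tokens

Put a *token* on every unguarded vertex. A *move* from a token set $I$ is a family of vertex-disjoint paths, possibly trivial, one starting at each vertex of $I$. Its *result* is the set of last vertices of the paths. In particular, **no path can enter another vertex of $I$**.

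An *attack* on $I$ is a pair $(v,u)$ with $v\in I$ and $u\in N(v)$. A *reply* is a move whose path from $v$ begins with the edge $vu$. A nonempty family $\mathcal W$ of independent sets is *closed* if every attack on a member has a reply with result in $\mathcal W$. Let $\eta(G)$ be the largest size of a member of a closed family.

The next lemma is the path description of guard moves from [8], stated for tokens.

**Lemma 4.** We have $\mathrm{evc}(G)=n-\eta(G)$. For every $0\le h\le\eta(G)$ there is a closed family of $h$-element sets.

*Proof.* The guards must always form a vertex cover, so the tokens form an independent set. In one round the moving guards trace disjoint directed paths and cycles. The attacked edge is the last edge of one of the paths. Discarding the cycles and reversing the paths gives a reply. Conversely, given a reply, shift the guards one step backwards along each path.

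For the second claim, take all $h$-element subsets of the members of a closed family attaining $\eta(G)$, and restrict the replies to them. ∎

## 3. From formulas to graphs

A *formula game* $(\varphi,R,c)$ consists of a CNF formula $\varphi$, a set $R$ of *request variables*, and an integer $c\ge1$. It is *won* if there is a nonempty set $\mathcal A$ of satisfying assignments with the following property:

> For all $\alpha\in\mathcal A$ and $r\in R$, some $\beta\in\mathcal A$ makes $r$ true and differs from $\alpha$ in at most $c$ variables.

The *incidence graph* of $\varphi$ joins each clause to the variables occurring in it.

**Lemma 5.** From $(\varphi,R,c)$ one can construct, in time polynomial in $|\varphi|+c$, a graph $G$ and an integer $h$ such that $\eta(G)\ge h$ if and only if the formula game is won.

Moreover, all but $18c+2$ vertices of $G$ can be partitioned into bags of size $O(1)$, one for each vertex of the incidence graph, so that edges between distinct bags only join bags of adjacent vertices.

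### Construction

Let $\varphi$ have $\nu\ge1$ variables. For each of the $2\nu$ literals $\lambda$, create nine *literal vertices* $\lambda_1,\dots,\lambda_9$.

Let $\mathcal F$ be a family of sets of literal vertices. A *checker for $\mathcal F$* consists of the following new vertices:

* for each $a\in\bigcup\mathcal F$, a *port* $o_a$ adjacent to $a$;
* for each $A\in\mathcal F$, a path $t_Aw_Ap_A$, whose vertices are called *trigger*, *centre* and *probe*. The probe $p_A$ is also adjacent to $o_a$ for every $a\in A$.

Build $G$ as follows.

1. For each variable $x$, add twelve checkers for $\{\{x_i,\bar x_j\}:1\le i,j\le9\}$.
2. For each $i\in\{1,2,3\}$, add one *clause checker* for the family of sets $\{\lambda_i:\lambda\in C\}$, where $C$ ranges over the clauses.
3. For each $r\in R$, split $r_1,\dots,r_9$ into three triples. For each triple, add a *request centre* adjacent to its three vertices. The word "centre" covers both kinds of centre.
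4. Add $9c$ *hubs*, each adjacent to all literal vertices and all triggers. Add one further vertex $z$.
5. For each vertex $v$ that is a port, a centre, a hub or $z$, add a *plug* $v^*$ adjacent to $v$. The plug of a checker vertex counts as part of that checker.
6. Join $z$ to all other vertices except the centres.

The set $S$ of literal vertices, triggers, probes and plugs is independent. Put
$$h=|S|-9\nu-2 .$$

The exceptional vertices are $z$, the hubs, and their plugs. The bag of a clause contains its three triggers, centres and probes. The bag of a variable contains its literal vertices, its twelve checkers, its ports in the clause checkers, and its request centres. Every other plug $v^*$ goes in the bag of $v$. This proves the structural claim.

### If $\eta(G)\ge h$, the formula game is won

Let $\mathcal W$ be a closed family of $h$-element sets, and let $I\in\mathcal W$. Partition $V(G)$ into $|S|$ *cells*: the pairs $\{v,v^*\}$ and the remaining singletons. Each cell is a clique, so exactly $9\nu+2$ cells are *empty*, meaning disjoint from $I$.

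**Claim.** If a checker for $\mathcal F$ has no empty cell, then no $A\in\mathcal F$ is contained in $I$.

*Proof.* All triggers and probes of the checker lie in $I$. So its centres and ports do not, and their plugs do. Suppose $A\subseteq I$, and consider a reply to $(t_A,w_A)$ with independent result.

The attacked token must stop at $w_A$, because the other neighbours $w_A^*$ and $p_A$ lie in $I$. The tokens on those two vertices must therefore leave. The token on $w_A^*$ can only leave through $z$. So the token on $p_A$ must enter a port $o_a$ with $a\in A$. Every neighbour of $o_a$ is either $z$ or a vertex of $I$, so this token stops at $o_a$.

Now both neighbours of $o_a^*$ are used by other paths, so its token cannot move. The result contains the adjacent vertices $o_a$ and $o_a^*$, a contradiction. ∎

*Decoding an assignment.* Fix a variable $x$. If $I$ contains some $x_i$ and some $\bar x_j$, then by the Claim each of the twelve checkers of $x$ has an empty cell. Otherwise all nine vertices of $x$, or all nine of $\bar x$, are empty. So every variable accounts for at least nine empty cells, and different variables account for different cells.

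There are only $9\nu+2$ empty cells, so no variable accounts for twelve or more. Hence exactly one literal of each variable has all nine vertices empty. Let $\alpha_I$ be the assignment making these literals true. Exactly two further cells are empty. Call them *spare*.

*The assignment satisfies $\varphi$.* For $i=1,2,3$, consider the $i$-th clause checker together with the vertices $\lambda_i$ of all false literals $\lambda$. These three sets are disjoint, and any empty cell in them is spare. So one of them has no empty cell. A false clause would then contradict the Claim.

*Requests can be served.* Let $r\in R$. If $\alpha_I$ makes $r$ true, there is nothing to prove. Otherwise, for one of the three request centres $w$ of $r$, neither its triple nor $\{w,w^*\}$ contains an empty cell. Then $N(w)\subseteq I$.

Let $J\in\mathcal W$ be the result of a reply to $(w^*,w)$. The attacked token stops at $w$, so the triple is disjoint from $J$. Since $J$ has only two spare cells, $\alpha_J$ makes $r$ true.

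Suppose $s$ literals are false in $\alpha_I$ and true in $\alpha_J$. Let $F$ consist of their literal vertices, all ports and request centres adjacent to these vertices, and the plugs of those ports and centres. The set $F$ is a union of cells. At most two of them are empty for $I$, and at least $9s$ are empty for $J$. So at least $9s-2$ paths of the reply start in $F$ and leave it.

The first vertex outside $F$ on such a path is a hub, $z$, or a probe not in $I$. At most two probes are not in $I$. Hence $9s-2\le 9c+3$, which gives $s\le c$. Thus $\{\alpha_I:I\in\mathcal W\}$ wins the formula game.

### If the formula game is won, then $\eta(G)\ge h$

Let $\mathcal A$ win the formula game. Write $E(\alpha)$ for the set of the $9\nu$ vertices of literals true in $\alpha$. For $\alpha\in\mathcal A$ and distinct $y,y'\in S\setminus E(\alpha)$, where $y'$ is a trigger, put
$$P(\alpha,y,y')=S\setminus\big(E(\alpha)\cup\{y,y'\}\big).$$
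Let $\mathcal W$ consist of all these sets $P$, together with all *independent* sets $P-w^*+w$ where $w$ is a centre and $w^*\in P$. Every member has size $h$. We show that $\mathcal W$ is closed.

Let $I\in\mathcal W$ arise from $P=P(\alpha,y,y')$, and let $(v,u)$ be an attack. If $v$ is a centre $w$, use the path $ww^*$ when $u=w^*$, and the path $wuzw^*$ otherwise. The result is $P$.

Now let $v\in S$, so that $u\notin S$. If a centre $w$ carries a token, move that token along $ww^*$. We have $u\ne w$ because $I$ is independent, and none of the paths below meets $w$ or $w^*$. There are four cases.

**Case 1: $u$ is not a centre.** Use the path $vuzy$, or $vzy$ if $u=z$. The result is $P(\alpha,v,y')$.

**Case 2: $u$ is a centre with a neighbour $a\notin I$.** Use $vuazy$, or $vuy$ if $a=y$. The result is again $P(\alpha,v,y')$.

**Case 3: $u=w_A$ is a checker centre and $N(u)\subseteq I$.** The set $A$ contains some $a\in E(\alpha)$, because $\alpha$ is a satisfying assignment. Let $b$ be any hub. Move $v$ to $u$.

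* If $v=p_A$, also use $t_Aby'$ and $u^*zy$.
* Otherwise use $p_Ao_aaby'$, and send the token on the third neighbour of $u$ through $z$ to $y$.

The result is the independent set $P(\alpha,p_A,t_A)-u^*+u$.

**Case 4: $u$ is a request centre of $r$ and $N(u)\subseteq I$.** Take $\beta\in\mathcal A$ that makes $r$ true and is within distance $c$ of $\alpha$. Put $\tilde y=y$ if $y\notin E(\beta)$. Otherwise choose any $\tilde y\in E(\alpha)\setminus E(\beta)$. Let $P'=P(\beta,\tilde y,y')$.

The sets $P\setminus P'$ and $P'\setminus P$ consist of literal vertices and have the same size, at most $9c$. The first contains the triple of $u$. Route the tokens of the first set to the second through distinct hubs, with one adjustment:

* If $v=u^*$, additionally move $v$ to $u$.
* If $v$ lies in the triple, move $v$ to $u$ instead, and send $u^*$ through $z$ to the destination intended for $v$.

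The result is the independent set $P'-u^*+u$. This proves Lemma 5. ∎

## 4. Forcing a direction of play

Moves in a formula game are symmetric. We now simulate directed moves.

A *controlled game* has a finite set $Q$ of states and a set of Boolean *data variables*. Each state $q$ has a CNF formula $\psi_q$ over the data variables and two successor sets $N_0(q),N_1(q)\subseteq Q$. A *position* is a pair $(q,\alpha)$ with $\alpha\models\psi_q$.

In each round the attacker names $e\in\{0,1\}$. The defender must move to a position $(q',\alpha')$ with $q'\in N_e(q)$, changing at most one data variable. The game is *won* if he can play forever from some position.

**Lemma 6.** Every controlled game has an equivalent formula game $(\varphi,R,c)$ of the following form. Its variables are the data variables and $O_Q(1)$ *control variables*, and $c=O_Q(1)$. Its clauses are $O_Q(1)$ clauses on control variables, and eight copies of each clause of each $\psi_q$, extended by control literals. Here $O_Q(1)$ depends only on $|Q|$.

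*Proof.* Let $\hat Q=Q\times\mathbb Z_4\times\{0,1\}$. Call the last two coordinates the *phase* and the *bit*. Declare $(q,j,e)$ and $(q',j+1,e')$ *adjacent* when $q'\in N_{e'}(q)$.

We assign to each $s\in\hat Q$ a *codeword*, which is an assignment to the control variables. For each unordered pair of distinct $s,s'\in\hat Q$, do the following.

* If they are adjacent, create three variables that are true exactly in the codewords of $s$ and $s'$.
* Otherwise, create three variables true only for $s$, and three true only for $s'$.

Put $\Delta=6(|\hat Q|-1)$. So far, adjacent elements have Hamming distance $\Delta-6$, and other distinct elements have distance $\Delta$.

Add eight more control variables $r_{j,e}$, for $j\in\mathbb Z_4$ and $e\in\{0,1\}$. These form $R$. In the codeword of $(q,j,e)$, the true ones are exactly
$$r_{j,e},\qquad r_{j-1,0},\qquad r_{j-1,1}.$$
Adjacent elements now have distance exactly $\Delta-2$. Other distinct elements have distance at least $\Delta$. Set $c=\Delta-1$.

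The formula $\varphi$ has one clause excluding each control assignment that is not a codeword. For each $s=(q,j,e)$ and each clause $C$ of $\psi_q$, it also has the clause "the control assignment differs from the codeword of $s$, or $C$". So its satisfying assignments are the pairs $((q,j,e),\alpha)$ with $\alpha\models\psi_q$.

Suppose $\mathcal A$ wins the formula game. Take $((q,j,e),\alpha)\in\mathcal A$ and request $r_{j+1,e'}$. The response has an equal or adjacent control element, so its phase is $j-1$, $j$ or $j+1$. Among these, only phase $j+1$ with bit $e'$ satisfies the request. Hence the new state lies in $N_{e'}(q)$. The control variables use $c-1$ changes, so at most one data variable changes. Thus the projection of $\mathcal A$ lets the defender play the controlled game forever.

Conversely, suppose the controlled game is won. Form a digraph on all pairs $((q,j,e),\alpha)$ such that the defender can play forever from $(q,\alpha)$. Its arcs are the legal rounds, which increase the phase by one and record the attacker's bit. Let $\mathcal A$ be a strongly connected component with no outgoing arcs.

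Every member of $\mathcal A$ has successors in $\mathcal A$ with either bit. By strong connectivity it also has a predecessor in $\mathcal A$. From phase $j$, serve

* $r_{j+1,e}$ and $r_{j,e}$ by moving to a successor with bit $e$;
* $r_{j-1,e}$ by staying;
* $r_{j-2,e}$ by moving to a predecessor.

This covers all eight requests. ∎

## 5. Switch programs

A *switch program* operates on Boolean variables called *switches*. A switch may have one *parent*, which is a switch with no parent. Some $\kappa\ge1$ switches, having neither parent nor children, form the *window*. There are three kinds of instruction.

* **Branch.** A specified player chooses one of two next instructions.
* **Lose.** The defender loses.
* **Try.** The instruction specifies a set $Y$ of switches, a *condition* $\gamma_x$ for each $x\in Y$, and two next instructions, called *success* and *failure*. Each $\gamma_x$ is a conjunction of literals. It contains a literal on $x$, and otherwise mentions only the parent of $x$ and the window. If some $\gamma_x$ holds, the defender chooses such an $x$ and toggles it, and play passes to success. Otherwise play passes to failure.

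The program is *won* if the defender can play forever from some instruction and some setting of the switches.

**Lemma 7.** Fix a bound on the number of instructions. Given a program with $N$ switches, window size $\kappa$, and at most $\mu$ children per switch, one can construct in polynomial time a graph $G$ and an integer $h$ such that $\eta(G)\ge h$ if and only if the program is won. The graph has $O(N)$ vertices, treedepth $O(\kappa)$ and vertex integrity $O(\kappa+\mu)$.

*Proof.* We build a controlled game with $O(1)$ states. Its data variables are the switches, a *flag* $f_x$ for each switch $x$, and one more variable $g$. Except at the attacker's branches, $N_0=N_1$.

Each instruction has a *rest state*, with formula $\neg g\wedge\bigwedge_x\neg f_x$. The rest state of a Lose instruction has no successor.

A Branch has two intermediate states with formula $g$, each leading to the rest state of one next instruction. The specified player determines which is entered. These two rounds must raise and lower $g$, so nothing else changes.

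The rest state of a Try has two successors. The first has formula $g\wedge\bigwedge_{x\in Y}\neg\gamma_x$ and leads to the rest state of failure. It can be entered exactly when no condition holds, and no switch changes.

The second successor has the clauses

1. $\bigvee_{x\in Y}f_x$;
2. $\neg f_x\vee\lambda$, for each $x\in Y$ and each non-window literal $\lambda$ of $\gamma_x$;
3. $\lambda\vee\bigvee\{f_x: x\in Y,\ \lambda\notin\gamma_x\}$, for each of the $2\kappa$ window literals $\lambda$.

To enter it from rest, the defender must raise exactly one flag $f_x$ with $x\in Y$. Clauses 2 and 3 then say precisely that $\gamma_x$ holds.

This state leads to one further state. Its formula consists of clause 1 and the clauses $\neg f_x\vee\neg\lambda_x$ for $x\in Y$, where $\lambda_x$ is the literal on $x$ in $\gamma_x$. The only way to enter it with one change is to toggle the flagged switch. It leads to the rest state of success, which forces the flag down.

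From any position, play ends or reaches a rest state within two rounds. So the controlled game is won exactly when the program is won.

Apply Lemma 6 and consider the incidence graph, which has $O(N)$ vertices. Delete the control variables, $g$, the window switches, and all copies of clauses 1 and 3. This deletes $O(\kappa)$ vertices.

Every remaining non-isolated vertex belongs to a switch $x$. It is $x$ itself, or $f_x$, or one of $O(1)$ clauses whose remaining variables are among $x$, $f_x$ and the parent of $x$. So each component has $O(\mu+1)$ vertices. It contains at most one parent switch, and deleting that switch leaves components of size $O(1)$.

Hence the incidence graph has treedepth $O(\kappa)$ and vertex integrity $O(\kappa+\mu)$. Since $c=O(1)$, Lemma 5 preserves all three bounds up to constant factors. ∎

## 6. Proofs of Theorems 1 and 2

Write $\mathrm E=\mathrm{DTIME}(2^{O(m)})$, where $m$ is the input length.

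**Proposition 8.** For every binary language $L\in\mathrm E$ there is an integer $a$ with the following property. Suppose we are given a string $\omega$ of length $m\ge1$, positive integers $\kappa,\mu,d$, and distinct multisets $\Lambda_0,\dots,\Lambda_d$, each consisting of $\mu$ words from $\{0,1\}^\kappa$. Then one can construct $(G,h)$ such that

* $\eta(G)\ge h$ if and only if $\omega\in L$;
* $G$ has $O(\kappa+\mu d\,2^{am/d})$ vertices;
* $G$ has treedepth $O(\kappa)$ and vertex integrity $O(\kappa+\mu)$.

The construction takes time polynomial in $m+|V(G)|$. All implied constants depend only on $L$.

*Proof.* We write a switch program that plays the computation-table game of Chandra, Kozen and Stockmeyer [3] over and over.

**The computation table.** Let $i(\omega)$ be the integer with binary expansion $1\omega$. Fix a one-tape machine $M$ that starts at cell $0$ of a blank one-way infinite tape and runs forever. It goes through all strings $\omega$ in order of $i(\omega)$, and permanently marks cell $i(\omega)$ exactly when $\omega\in L$. Since $L\in\mathrm E$, we can choose $M$ and an integer $a\ge2$ so that all strings of length $m$ are handled in fewer than $2^{am}$ steps.

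Put $b=2^{\lceil am/d\rceil}$ and $B=b^d\ge2^{am}$. Up to time $B-1$ the head stays within cells $0,\dots,B-1$, so we may index these cells cyclically. Let $\sigma(t,i)$ be the content of cell $i$ at time $t$, including the state of $M$ if the head is there. There is a fixed local rule $\delta$ with
$$\sigma(t+1,i)=\delta\big(\sigma(t,i-1),\sigma(t,i),\sigma(t,i+1)\big)\qquad(0\le t<B-1,\ i\in\mathbb Z_B).$$
The content $\sigma(0,i)$ depends only on whether $i=0$. Also, $\omega\in L$ if and only if $\sigma(B-1,i(\omega))$ is marked.

**Memory.** A *record* is a parent switch, called its *selector*, together with its children. The record is *selected* when its selector is on. A *label* of a record is a group of $\mu$ children called *keys*. Each key has a fixed *tag* in $\{0,1\}^\kappa$, and the label represents the multiset of its tags. Besides the window, we use the following records.

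* There are *headers* $H_0,\dots,H_d$. The header $H_j$ has one label, representing $\Lambda_j$.
* For each *register* $X\in\{T,P\}$ and each $0\le j<d$, there are $b-1$ *$X$-records*. Each has an *own* label $\Lambda_j$, a *next* label $\Lambda_{j+1}$, and one more child, its *value* switch.

Digit $j$ of $X$ is the number of those $b-1$ value switches that are on. So each register holds a number in $\{0,\dots,B-1\}$, written in base $b$.

**Basic routines.** "Turn on a switch of $Y$" and "turn off a switch of $Y$" are Try instructions. Unless stated otherwise, failure leads to Lose.

* *Clear $Y$.* Turn off switches of $Y$ until this fails, then continue.
* *Repeat $s$ times.* The loop has $s$ private switches. Clear them. Then turn one on and execute the body, until turning one on fails.
* *Set the window.* Clear it, then let the defender turn on its switches one at a time until he chooses to stop.
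* *Select* a header, or an $X$-record. Clear all selectors of that kind, then turn one on.

Each routine needs $O(1)$ instructions, apart from the loop body.

**Comparing labels.** The routine *Match* is used when exactly one header and exactly one $X$-record are selected. It compares the header's label with a specified label, own or next, of the $X$-record. It clears all keys and then repeats the following $\mu$ times:

> Set the window. Turn on a header key whose parent is on and whose tag equals the window. Do the same among the keys of the specified labels of $X$-records.

To complete Match, the defender must pair the $\mu$ keys of one label with the $\mu$ keys of the other, preserving tags. So he can complete it if and only if the two labels represent the same multiset.

**Arithmetic.** For $e\in\{+1,-1\}$, the routine $\mathrm{Step}(X,e)$ selects an $X$-record and matches its own label. It then turns that record's value switch on if $e=+1$, and off if $e=-1$. Suppose $H_j$, with $j<d$, is the only selected header. Then Step changes digit $j$ by $e$, and it can be completed exactly when the new digit lies in $\{0,\dots,b-1\}$.

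The routine $\mathrm{Add}(X,e)$ clears the header selectors, turns on that of $H_0$, and enters the following loop.

> Try to turn off the selector of $H_d$. On success, return *wrap*. On failure, the defender chooses one of two options.
>
> (i) Run $\mathrm{Step}(X,e)$ and return *no wrap*.
>
> (ii) Repeat $\mathrm{Step}(X,-e)$ exactly $b-1$ times. Select a header, match it with the next label of the selected $X$-record, and restart the loop.

At each digit exactly one option can be completed. It is (ii) precisely when a carry or borrow is required, and (ii) replaces $H_j$ by $H_{j+1}$. Therefore, when Add is started at its first instruction with *any* setting of the switches, the defender can complete it. Every completed execution adds $e$ to $X$ modulo $B$, correctly reports wrap-around, and leaves the other register unchanged.

**The main program.** The current cell content $\sigma$ is stored in the instruction pointer.

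1. Reset all switches to a fixed setting with $T=B-1$ and $P=i(\omega)$. This is one Try, repeated until failure, that toggles a switch differing from that setting. The defender then chooses a marked content $\sigma$.
2. Run $\mathrm{Add}(T,-1)$. If it does not wrap, go to step 3. Otherwise $T$ was $0$. In that case run $\mathrm{Add}(P,-1)$, which reveals whether $P$ was $0$, and hence the initial content of that cell. If this content is $\sigma$, go to step 1. If not, Lose.
3. The defender chooses $(\sigma_{-1},\sigma_0,\sigma_1)$ with $\delta(\sigma_{-1},\sigma_0,\sigma_1)=\sigma$, and loses if there is no such triple. The attacker chooses $e\in\{-1,0,1\}$. If $e\ne0$, run $\mathrm{Add}(P,e)$. Set $\sigma:=\sigma_e$ and go to step 2.

The number of instructions depends only on $M$. There are $O(\kappa+\mu db)$ switches, each with at most $2\mu+1$ children.

**Every infinite play reaches the beginning of step 1.** This needs checking because the defender may start at any instruction, with any setting.

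The loops that clear switches, set the window or reset the memory all terminate, since they change switches monotonically. A Repeat loop makes finitely many passes, since its body does not touch its private switches. So Match and Step terminate from any starting point.

In Add, the first complete pass through option (ii) leaves exactly one header selected, and every later complete pass increases its index. So Add also terminates from any starting point. Finally, each complete pass through steps 2 and 3 decreases $T$. This proves the assertion.

**Correctness.** Consider play from the beginning of step 1. On each arrival at step 2, the defender is claiming that $\sigma=\sigma(T,P)$.

If $\omega\in L$, he starts with a true claim and always chooses the true triple. He then returns to step 1, and so plays forever.

If $\omega\notin L$, his first claim is false. Every triple supporting a false claim has a false entry, which the attacker chooses. The claim is still false at time $0$, and the defender loses.

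So the program is won if and only if $\omega\in L$. Lemma 7 completes the proof. ∎

### Proof of Theorem 2

EVC is solvable in time $2^{O(n)}$ [5], so it lies in EXPTIME. By padding, $\mathrm E$ contains an EXPTIME-complete language $L$. Apply Proposition 8 with $\kappa=1$ and $\mu=d=am$, letting $\Lambda_j$ consist of $j$ ones and $d-j$ zeros. The graph has $O(m^2)$ vertices and treedepth $O(1)$. By Lemma 4, $\omega\in L$ if and only if $\mathrm{evc}(G)\le|V(G)|-h$. ∎

### Proof of Theorem 1

We measure time on multitape Turing machines. A polynomially related model only changes the constants. By the time hierarchy theorem [6], choose $L\in\mathrm E\setminus\mathrm{DTIME}(2^m)$.

Fix a large $k$. Choose $\mu=\kappa=\Theta(k)$ so that the graphs of Proposition 8 have vertex integrity at most $k$. Put $d=2^{\lfloor\kappa^2/2\rfloor}$. There are at least $2^{\kappa^2}/\kappa!>d$ multisets of $\kappa$ words of length $\kappa$, so we can fix distinct $\Lambda_0,\dots,\Lambda_d$.

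As $k$ is fixed, an input of length $m$ gives a graph with $n=O(2^{am/d})$ vertices. The construction time is polynomial in $m+n$, with degree independent of $k$. It is therefore $O(2^{m/2})$ when $k$ is large.

An algorithm for EVC on these graphs running in time $O(n^{d/(2a)})$ would now decide $L$ in time $O(2^{m/2})$. This is a contradiction. Since $d/(2a)=2^{\Omega(k^2)}$, the theorem follows. ∎

## 7. Proof of Theorem 3

Part (a) follows the outline of [8]. We relax the game on each component, reserve components using Hall's theorem, and undo old moves while answering new attacks. The new ingredient is an order of undoing that keeps at most $p$ components disturbed, instead of about $2^p$.

### The estimate

Let $C$ be a component of $G-D$. A *draining move* from $I\subseteq V(C)$ is a family of disjoint paths, one starting at each vertex of $I$. Each path either stays in $C$ or ends at its first vertex in $D$, which is then called an *exit*. The result is the set of last vertices lying in $C$.

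Let $\mathcal W_C$ be the largest family of independent subsets of $V(C)$ in which every attack has a draining reply with result in the family. It exists because such families are closed under union, and it contains $\emptyset$. Choose a largest member $I_C$, and put $H=\sum_C|I_C|$.

We compute $\mathcal W_C$ by repeatedly deleting sets that have an unanswerable attack. There are at most $2^p$ sets. The existence of a draining reply with a given result is a flow problem with unit vertex capacities. So the total time is $2^{O(p)}n^{O(1)}$.

Let $\mathcal W$ be a closed family in $G$. All subsets of the sets $I\cap V(C)$, for $I\in\mathcal W$, belong to $\mathcal W_C$: restrict the replies in $G$ and cut their paths at $D$. Hence
$$\eta(G)\le H+\ell .$$

### The strategy

We show that $\eta(G)\ge H-\ell p(p^2+2)$. Connected components of $G$ can be treated separately, and the estimate is exact for those disjoint from $D$. So assume that $G$ is connected and $D\ne\emptyset$. Put $q=p^2+1$. We set aside three groups of components of $G-D$.

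1. Greedily choose at most $\ell-1$ components that, together with $D$, induce a connected graph. Call this graph the *backbone*.
2. Choose an inclusion-maximal, possibly empty, set $D_1\subseteq D$ adjacent to at most $q|D_1|$ of the remaining components. Set those components aside.
3. By maximality, each nonempty $Y\subseteq D\setminus D_1$ is adjacent to more than $q|Y|$ of the components still remaining. By Hall's theorem, each $d\in D\setminus D_1$ can be assigned $q$ private adjacent components. Call them its *stores*.

Call all other components *working*. They have no neighbour in $D_1$. Start with the tokens $I_C$ in each working component $C$, and no tokens elsewhere. At most $\ell(q+1)$ components were set aside, so there are at least $H-\ell p(p^2+2)$ tokens.

The defender maintains three invariants.

* **(I1)** Each working component $C$ has a stack of draining moves, leading from $I_C$ to its current token set through members of $\mathcal W_C$.
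* **(I2)** Each store holds at most one token. The number of occupied stores of $d$ equals the number of stacked moves with exit $d$. All tokens lie in stores or working components.
* **(I3)** The nonempty stacks are ordered so that their heights $s_1,\dots,s_r$ satisfy $s_i\ge\sum_{j>i}s_j$ for all $i$. Their total height is less than $2^p$.

By (I1) and (I2), the token set is independent. If $r\ge1$, then (I3) gives $2^{r-1}\le\sum_i s_i<2^p$, so $r\le p$. A move with an exit reduces the number of tokens in its component, so each stack has at most $p$ such moves. Therefore each $d\in D\setminus D_1$ has at most $p^2$ occupied stores, and so has an empty one.

*Attack on a token in a store of $d$.* If the attacked edge lies inside the store, move the token along it. Otherwise the token enters $D$. Send it on through the backbone to $d$, and then into an empty store of $d$. The invariants are preserved.

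*Attack on a token in a working component $C$.* Choose a draining reply with result in $\mathcal W_C$, and push it on the stack of $C$. Let $X$ be its set of exits. If another stack is nonempty, take the last such stack in the order, pop its top move, and run that move backwards. Let $Y$ be the set of exits of the popped move, with $Y=\emptyset$ if nothing is popped. Complete the paths as follows.

* For $d\in X\cap Y$, concatenate the two paths at $d$.
* For $d\in X\setminus Y$, extend the path into an empty store of $d$.
* For $d\in Y\setminus X$, start the reversed path at the token in an occupied store of $d$, passing through that store to $d$. Such a store exists by (I2).

These paths are disjoint, so they form a reply. They preserve (I1) and (I2).

It remains to check (I3). Suppose a move was popped, so the total height is unchanged. If the stack of $C$ was empty, regard it as appended to the order with height $0$. If it is not last, one unit passes from the last stack to an earlier one, which preserves all the inequalities. If it is last, only the last two heights change, and their sum does not. In that case put those two in non-increasing order. Then discard empty stacks.

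If nothing was popped, $C$ has the only nonempty stack. Whenever a token set occurs twice along this stack, delete the moves between the two occurrences. These moves have no exits, so (I2) is unaffected. The remaining height is less than $2^p$.

This proves the bound on $\eta(G)$, and Lemma 4 gives the inequalities in (a). An optimal deletion set can be found in FPT time [4]. For it, the two bounds differ by at most $\ell(p^3+2p+1)\le k^4$.

### Sublinear error is impossible

Suppose an algorithm runs in time $f(k)n^{\gamma}$ and has additive error at most $g(k)=o(k)$. We may assume that $f$ and $g$ are nondecreasing. Fix $k$, and choose $t$ with $g(tk)<t/2$.

If $\mathrm{vi}(G)\le k$, the disjoint union of $t$ copies of $G$ has vertex integrity at most $tk$ and eternal vertex cover number $t\cdot\mathrm{evc}(G)$. Run the algorithm on this union, divide by $t$, and round. This computes $\mathrm{evc}(G)$ exactly, in polynomial time of degree independent of $k$. For large $k$ this contradicts Theorem 1. ∎

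## References

[1] A. Adachi, S. Iwata, T. Kasai. Some combinatorial game problems require $\Omega(n^k)$ time. *J. ACM* 31 (1984).

[2] T. Calamoneri, F. Corò, G. Paesani. The minimum eternal vertex cover problem on a subclass of series-parallel graphs. arXiv:2504.04897 (2025).

[3] A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28 (1981).

[4] P. G. Drange, M. Dregi, P. van 't Hof. On the computational complexity of vertex integrity and component order connectivity. *Algorithmica* 76 (2016).

[5] F. V. Fomin, S. Gaspers, P. A. Golovach, D. Kratsch, S. Saurabh. Parameterized algorithm for eternal vertex cover. *Inf. Process. Lett.* 110 (2010), 702–706.

[6] J. Hartmanis, R. E. Stearns. On the computational complexity of algorithms. *Trans. Amer. Math. Soc.* 117 (1965).

[7] W. F. Klostermeyer, C. M. Mynhardt. Edge protection in graphs. *Australas. J. Combin.* 45 (2009).

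[8] N. Misra, S. Ordyniak, G. Paesani, M. Rychlicki. Structural parameterizations for eternal vertex cover. arXiv:2609.17891 (2026).

[9] V. Virgile. *Mobile Guards' Strategies for Graph Surveillance and Protection.* PhD thesis, University of Victoria, 2024.
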